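\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title[A short proof of blow-up with damping and potential]
{A short proof of blow-up for wave equations with critical damping and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Kubo and Sobajima estimated the lifespan of small solutions to a semilinear wave equation with scale-invariant damping and potential, below and at two exponents of Strauss and Fujita type. We give a short proof of their theorem. The test functions are the time translates of one product of powers, cut off along backward light cones. They yield a single differential inequality, from which all four estimates follow by integration. No special functions and no iteration are used. The argument also removes the upper restriction on the damping coefficient, and it gains a logarithm where the two subcritical estimates meet.
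\end{abstract}

\maketitle

\section{Introduction}

This paper is about the lifespan of solutions to the Cauchy problem
\begin{equation}\label{eq:u}
\begin{cases}
Pu:=\partial_t^2u+Ar^{-1}\partial_tu-\Delta u+Br^{-2}u=|u|^p, & t>0,\ x\in\R^n,\\
u(0,x)=\e f(x),\quad \partial_tu(0,x)=\e g(x),
\end{cases}
\end{equation}
where $r=|x|$, $n\ge1$, $p>1$ and $0<\e\le1$.

Without damping and potential, the threshold for global existence of small solutions is the \emph{Strauss} exponent $p_S(n)$, the positive zero of
\[
h_S(n,p):=(n-1)p^2-(n+1)p-2,
\]
with the convention $p_S(1)=\infty$; see \cite{John,Sideris,GLS,YZ,Zhou}. In high dimensions, the sharp upper bound of the lifespan at $p=p_S(n)$ is due to Takamura and Wakasa \cite{TW}. It was reproved by Zhou and Han \cite{ZH}, and more simply by Ikeda, Sobajima and Wakasa \cite{ISW}. These two proofs use hypergeometric test functions.

For $B=0$, Ikeda and Sobajima \cite{IS} found that the damping shifts the blow-up range to $p\le p_S(n+A)$. Dai, Kubo and Sobajima \cite{DKS} added the potential and showed that a shifted \emph{Fujita} exponent also plays a role. Their proof constructs a family of hypergeometric solutions of the conjugate equation and determines its behavior near the light cone in three regimes. It then estimates the resulting integrals case by case.

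Another approach builds test functions from solutions of an elliptic equation with a parameter, and requires their asymptotics. In this way Lai, Liu, Tu and Wang \cite{LLTW} treated the subcritical cases for more general coefficients. The critical case was obtained for short range perturbations, see \cite{WY,LLTW} and the recent paper of Ikeda, Tu and Wang \cite{ITW}. For the existence side of the problem we refer to \cite{DFW,AMW}.

Our purpose is to prove the theorem of \cite{DKS} with neither of these constructions. We assume
\begin{equation}\label{eq:re}
A\ge0,\qquad B>-\frac{(n-2)^2}{4},
\end{equation}
and we write
\[
\rho:=\frac{2-n+\sqrt{(n-2)^2+4B}}{2},\qquad
h_F(d,p):=dp-d-2,\qquad p_F(d):=1+\frac2d .
\]
Thus $\rho(\rho+n-2)=B$ and $\rho>1-n/2$. The notion of solution is that of \cite{DKS}.

\begin{defi}\label{de:u}
Let $f\in H^1(\R^n)$ and $g\in L^2(\R^n)$ vanish for $r>1$. A solution of \eqref{eq:u} on $[0,T]$ is a function
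\[
u\in C([0,T];H^1(\R^n))\cap C^1([0,T];L^2(\R^n)),\qquad |u|^p\in L^1(0,T;H^{-1}(\R^n)),
\]
such that $u(0)=\e f$, $u=0$ for $r>1+t$, and
\begin{multline*}
\e\int_{\R^n}(g+Ar^{-1}f)\Phi(0)\dd x+\int_0^T\!\!\int_{\R^n}|u|^p\Phi\dd x\dd t\\
=\int_0^T\!\!\int_{\R^n}(\nabla u\cdot\nabla\Phi+Br^{-2}u\Phi)\dd x\dd t
-\int_0^T\!\!\int_{\R^n}(\partial_tu+Ar^{-1}u)\partial_t\Phi\dd x\dd t
\end{multline*}
for all $\Phi\in\bigcap_{k=0}^1C_0^k((-\infty,T);H^{1-k}(\R^n))$, the integrals being convergent. The lifespan $T_\e$ of $u$ is the supremum of such $T$.
\end{defi}

\begin{thm}\label{th:M}
Assume \eqref{eq:re}, $p>\frac{n+\rho}{n+\rho-1}$ and
\begin{equation}\label{eq:data}
\int_{\R^n}r^\rho\,(g+Ar^{-1}f)\dd x>0 .
\end{equation}
There is a constant $C=C(n,A,B,p,f,g)$ such that the lifespan of any solution of \eqref{eq:u} satisfies
\begin{align*}
&\textup{\bf(i)} && T_\e\le C\e^{\frac{2p(p-1)}{h_S(n+A,p)}} &&\text{if } p<p_S(n+A),\\
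&\textup{\bf(ii)} && T_\e\le \exp\big(C\e^{-p(p-1)}\big) &&\text{if } p=p_S(n+A),\\
&\textup{\bf(iii)} && T_\e\le C\e^{\frac{p-1}{h_F(n-1+\rho,p)}} &&\text{if } p<p_F(n-1+\rho),\\
&\textup{\bf(iv)} && T_\e\le \exp\big(C\e^{1-p}\big) &&\text{if } p=p_F(n-1+\rho).
\end{align*}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.1]{DKS}, where $A<n-1+2\rho$ is assumed in addition. There the lower bound on $p$ is stated only in (i) and (iii), but it is automatic in the other two cases. This is clear for (iv). For (ii), note that $h_S(d,\frac{d+1}{d-1})<0$ for $d>1$, so that $A<n-1+2\rho$ gives
\[
p_S(n+A)>1+\frac{2}{n-1+A}>1+\frac1{n-1+\rho}.
\]
We do not discuss the variants in Remark 1.1 and Section 4 of \cite{DKS}.
\end{remark}

\begin{remark}
The proof has two ingredients. First, the cut-off is a function of $t+r$ rather than of $t$. Only its first derivative then appears, so it can be taken sharp. The error term becomes an integral over a cone, and it is controlled by the derivative of the quantity being estimated. Second, the translation parameter $\lambda$ of the test function is not fixed. It runs through all scales up to the size of the cone, and Hilbert's inequality adds up the contributions of these scales. This is what the critical Strauss case requires.
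\end{remark}

\begin{remark}
Several ideas come from earlier work. For $A=B=0$, our function $\Psi_\lambda$ is, up to a constant, the one used with a fixed $\lambda$ for the subcritical case in \cite[Section 2]{ISW}. We also take from there the way of using the sign of the data. In general $\Psi_\lambda$ is an elementary member of the family in \cite{DKS}, which is also the source of the factor $r^\rho$. The pair of inequalities \eqref{eq:W} is the one reached by other means in \cite{ISW,DKS}. A one-dimensional $L^p$ estimate was used in the critical case by Yordanov and Zhang \cite{YZ}, after a Radon transform. An inequality linking the integrals of $|u|^p$ at two different scales appears in Chen's subcritical argument for strongly damped waves \cite{Chen}. We have not seen the two ingredients of the previous remark combined before.
\end{remark}

Section \ref{se:2} introduces the test function. Section \ref{se:3} derives the differential inequality and proves Theorem \ref{th:M}. In Section \ref{se:4}, the same inequality improves the result at the exponent for which (i) and (iii) agree.

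Throughout, $p'=p/(p-1)$, and $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $n,A,B,p,f,g$. Double integrals are taken over $t>0$, $r<1+t$.

\section{An elementary solution of the conjugate equation}\label{se:2}

Let $P^*=\partial_t^2-Ar^{-1}\partial_t-\Delta+Br^{-2}$, and put
\[
a:=\frac{n-1+2\rho-A}{2},\qquad b:=\frac{n-1+2\rho+A}{2}.
\]
We have $b>0$, while the sign of $a$ will not matter. For $\lambda\ge2$ and $0<r<\lambda+t$, define
\[
\Psi_\lambda(t,x):=r^\rho(\lambda+t+r)^{-a}(\lambda+t-r)^{-b}.
\]

\begin{lemma}\label{le:id}
For every $\chi\in C^\infty(\R)$,
\begin{equation}\label{eq:id}
P^*\big(\chi(t+r)\Psi_\lambda\big)=-2b\,\chi'(t+r)\Big(\frac1r+\frac{2}{\lambda+t-r}\Big)\Psi_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Set $\xi=\lambda+t+r$ and $\eta=\lambda+t-r$. Since $\rho(\rho+n-2)=B$, any $\phi=\phi(t,r)$ satisfies
\[
r^{-\rho}P^*(r^\rho\phi)=\phi_{tt}-\phi_{rr}-\frac{b-a}{r}\phi_t-\frac{a+b}{r}\phi_r
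=4\phi_{\xi\eta}-\frac2r\,(b\phi_\xi-a\phi_\eta).
\]
For $\phi=\xi^{-a}\eta^{-b}$ this equals $\frac{2ab\phi}{\xi\eta}\big(2-\frac{\xi-\eta}{r}\big)=0$. As $\chi(t+r)$ depends only on $\xi$, replacing $\phi$ by $\chi\phi$ leaves $4\chi'\phi_\eta-2br^{-1}\chi'\phi$. This gives \eqref{eq:id}.
\end{proof}

The initial data enter through
\[
D_\lambda:=\int_{\R^n}\Big((g+Ar^{-1}f)\Psi_\lambda(0,x)-f\,\partial_t\Psi_\lambda(0,x)\Big)\dd x ,
\]
which is finite because $r^{\rho-1}\in L^2_{\rm loc}(\R^n)$.

\begin{lemma}\label{le:size}
Assume \eqref{eq:data}. There is $\lambda_0\ge2$, independent of $\e$, such that for $\lambda_0\le\lambda\le\tau$, $t\ge0$ and $r\le1+t$,
\[
D_\lambda\gtrsim\lambda^{-a-b},\qquad
\Psi_\lambda\gtrsim\lambda^{-a-b}r^\rho\ \text{ if } t+r\le\lambda,\qquad
\Psi_\lambda\lesssim\tau^{-a}\lambda^{-b}r^\rho\ \text{ if } t+r=\tau .
\]
\end{lemma}

\begin{proof}
Let $\lambda\to\infty$. Uniformly for $t=0$ and $r\le1$, we have $\lambda^{a+b}r^{-\rho}\Psi_\lambda\to1$ and $\partial_t\Psi_\lambda/\Psi_\lambda\to0$. Hence $\lambda^{a+b}D_\lambda$ tends to the integral in \eqref{eq:data}, which proves the first bound. In the second, $\lambda\le\xi\le2\lambda$ and $\eta\le2\lambda$. In the third, $\tau\le\xi\le2\tau$ and $\eta\ge\lambda/2$.
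\end{proof}

\section{Proof of the lifespan estimates}\label{se:3}

If $n=1$ and $A=B=0$, then $r^\rho=|x|$, and integration by parts leaves a term containing $u(t,0)$. We exclude this case until Subsection \ref{ss:1d}. Let
\[
m:=n-1+\rho>0,\qquad \kappa:=h_F(m,p)=m(p-1)-2,\qquad \sigma:=a-\frac1p .
\]
The lower bound on $p$ reads $p'<m+1$. From $a=m-\frac{n+A-1}{2}$ we get
\begin{equation}\label{eq:delta}
\delta:=\sigma(p-1)-\kappa=-\frac{h_S(n+A,p)}{2p}.
\end{equation}

\subsection{The differential inequality}
For $1\le\tau<T_\e$, define
\[
E(\tau):=\e+\iint_{t+r<\tau}|u|^pr^\rho\dd x\dd t,\qquad e(\tau):=\tau^{-\sigma}E(\tau).
\]
These are finite by Definition \ref{de:u}, since $r^\rho\in H^1_{\rm loc}(\R^n)$. By Fubini's theorem $E$ is locally absolutely continuous, and for almost every $\tau$
\[
E'(\tau)=\int_{r<R}|u(\tau-r,x)|^pr^\rho\dd x,\qquad R:=\frac{\tau+1}{2}\le\tau .
\]

\begin{lemma}\label{le:cone}
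For almost every $\tau\in(\lambda_0,T_\e)$ and all $\lambda\in[\lambda_0,\tau]$,
\begin{equation}\label{eq:cone}
\lambda^{-a}E(\lambda)\lesssim\tau^{-a}\int_{r<R}|u(\tau-r,x)|\Big(\frac1r+\frac1{\lambda+R-r}\Big)r^\rho\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $k>1/(T_\e-\tau)$. Take a smooth $\chi\ge0$ with $\chi=1$ on $(-\infty,\tau]$, $\chi=0$ on $[\tau+1/k,\infty)$ and $|\chi'|\le2k$. Put $\psi=\chi(t+r)\Psi_\lambda$. We multiply $\psi$ by a smooth function of $t-r$ that equals $1$ for $t-r\ge-5/4$ and $0$ for $t-r\le-3/2$. This changes nothing near $\supp u$, and it makes $\psi$ an admissible test function. Integration by parts gives
\begin{equation}\label{eq:test}
\e\int_{\R^n}\Big((g+Ar^{-1}f)\psi(0)-f\partial_t\psi(0)\Big)\dd x+\iint|u|^p\psi\dd x\dd t=\iint u\,P^*\psi\dd x\dd t .
\end{equation}

To justify \eqref{eq:test} at the origin, we first note that $r^{\rho-2}u(t)\in L^1(\R^n)$, locally uniformly in $t$. For $n\ge2$ this follows from Sobolev's embedding and $\rho>1-n/2$. For $n=1$, $u$ is continuous and $(A,B)\ne(0,0)$, so the convergence of the integrals in Definition \ref{de:u} forces $u(t,0)=0$. Then $|u|\le r^{1/2}\|u(t)\|_{H^1}$, which suffices because $\rho>1/2$. Now Green's formula on $\{r>\mu\}$ produces a boundary term $O\big(\mu^{\rho-1}\int_{r=\mu}|u|\dd S\big)$. This bound is integrable near $0$ with respect to $\mathrm d\mu/\mu$, so it tends to $0$ along a sequence $\mu\to0$.

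By Lemma \ref{le:size}, the left side of \eqref{eq:test} is $\gtrsim\lambda^{-a-b}E(\lambda)$. By \eqref{eq:id}, the right side is at most
\[
4bk\iint_{\tau<t+r<\tau+1/k}|u|\Big(\frac1r+\frac2{\lambda+t-r}\Big)\Psi_\lambda\dd x\dd t .
\]
Let $k\to\infty$. By Lebesgue's differentiation theorem, for almost every $\tau$ and every rational $\lambda\in[\lambda_0,\tau]$, this tends to $4b$ times the $x$-integral of the same integrand on the cone $t=\tau-r$. On that cone $\Psi_\lambda\lesssim\tau^{-a}\lambda^{-b}r^\rho$, and
\[
\lambda+t-r=\lambda-1+2(R-r)\ge\tfrac12(\lambda+R-r).
\]
This proves \eqref{eq:cone} for rational $\lambda$, and by continuity for all $\lambda\in[\lambda_0,\tau]$.
\end{proof}

We shall use Hilbert's inequality \cite[Theorem 316]{HLP}:
\begin{equation}\label{eq:Hil}
\Big\|\int_0^\infty\frac{w(y)}{\lambda+y}\dd y\Big\|_{L^p_\lambda(0,\infty)}
\le\Big(\int_0^\infty\frac{z^{-1/p}}{1+z}\dd z\Big)\|w\|_{L^p(0,\infty)} .
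\end{equation}
It follows from the substitution $y=\lambda z$ and Minkowski's inequality.

\begin{lemma}\label{le:main}
For almost every $\tau\in(\lambda_0,T_\e)$ and all $\lambda\in[\lambda_0,\tau]$,
\begin{equation}\label{eq:main}
e(\lambda)^p+\int_{\lambda_0}^\tau e(s)^p\,\frac{\mathrm ds}{s}\lesssim\tau^{1-\sigma-\delta}E'(\tau).
\end{equation}
\end{lemma}

\begin{proof}
For $0<r<R$, let
\[
v(r):=\Big(r^m\int_{S^{n-1}}|u(\tau-r,r\omega)|^p\dd\omega\Big)^{1/p},
\qquad\text{so that}\quad\|v\|_{L^p(0,R)}^p=E'(\tau).
\]
By H\"older's inequality on the sphere, the integral in \eqref{eq:cone} is
\[
\lesssim\int_0^Rv(r)\,r^{m/p'}\Big(\frac1r+\frac1{\lambda+R-r}\Big)\dd r .
\]
Since $p'<m+1$, the norm of $r^{m/p'-1}$ in $L^{p'}(0,R)$ is $\lesssim\tau^{m/p'-1/p}$. In the second term we use $r\le\tau$. Therefore
\[
\lambda^{-1/p}e(\lambda)=\lambda^{-a}E(\lambda)\lesssim\tau^{m/p'-a}\Big(\tau^{-1/p}\|v\|_{L^p}+\int_0^R\frac{v(R-y)}{\lambda+y}\dd y\Big).
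\]
The bracket is $\lesssim\lambda^{-1/p}\|v\|_{L^p}$ by H\"older's inequality. Its norm in $L^p_\lambda(\lambda_0,\tau)$ is $\lesssim\|v\|_{L^p}$ by \eqref{eq:Hil}. Taking $p$-th powers of these two bounds gives \eqref{eq:main}, because $m(p-1)-ap=1-\sigma-\delta$.
\end{proof}

\subsection{The four estimates}
We may assume $T_\e>\lambda_0^4$, and we fix any $T\in(\lambda_0^4,T_\e)$. It is enough to bound $T$. The choices $\lambda=\tau$ and $\lambda=\lambda_0$ in \eqref{eq:main} give
\begin{equation}\label{eq:two}
E(\tau)^p\lesssim\tau^{\kappa+1}E'(\tau),\qquad \e^p\tau^{\sigma+\delta-1}\lesssim E'(\tau).
\end{equation}
Dividing the first inequality by $\tau^{\kappa+1}E^p$ and integrating, we find
\begin{equation}\label{eq:up}
\int_S^T\tau^{-\kappa-1}\dd\tau\lesssim E(S)^{1-p}\le\e^{1-p},\qquad\lambda_0\le S<T .
\end{equation}

We start with the \emph{Fujita} exponent. If $\kappa<0$, then \eqref{eq:up} with $S=T/2$ reads $T^{-\kappa}\lesssim\e^{1-p}$, which is (iii). If $\kappa=0$, then $S=\sqrt T$ gives $\ln T\lesssim\e^{1-p}$, which is (iv).

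We turn to the \emph{Strauss} exponent. Integrate the second inequality of \eqref{eq:two} over $(T/4,T/2)$, and use \eqref{eq:up} with $S=T/2$. This gives
\begin{equation}\label{eq:sub}
\e^pT^{\sigma+\delta}\lesssim E(T/2)\lesssim T^{\frac{\kappa}{p-1}}=T^{\sigma-\frac{\delta}{p-1}} .
\end{equation}
Thus $T^{\delta p'}\lesssim\e^{-p}$. When $p<p_S(n+A)$ we have $\delta>0$, and by \eqref{eq:delta} this is (i).

Finally, let $p=p_S(n+A)$, so that $\delta=0$. Put
\[
W(\tau):=e(\lambda_0)+\int_{\lambda_0}^\tau s^{-\sigma}E'(s)\dd s=e(\tau)+\sigma\int_{\lambda_0}^\tau e(s)\,\frac{\mathrm ds}{s}.
\]
Then $W>0$, and the right side of \eqref{eq:main} is $\tau W'(\tau)$. Applying H\"older's inequality to the last integral, we get from \eqref{eq:main}
\begin{equation}\label{eq:W}
\e^p\lesssim\tau W'(\tau),\qquad W(\tau)^p\lesssim(\ln\tau)^{p-1}\,\tau W'(\tau).
\end{equation}
Integrating the first inequality over $(T^{1/4},T^{1/2})$ and the second over $(T^{1/2},T)$ yields
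\[
\e^p\ln T\lesssim W(T^{1/2}),\qquad(\ln T)^{2-p}\lesssim W(T^{1/2})^{1-p}.
\]
Hence $\ln T\lesssim\e^{-p(p-1)}$, which is (ii).

\subsection{The free equation on the line}\label{ss:1d}
It remains to consider $n=1$, $A=B=0$, where a standard argument applies (compare \cite[Section 2]{ISW}). Let $1<T<T_\e$. Now \eqref{eq:test} holds for every smooth $\psi$ that vanishes for $t\ge T$. By \eqref{eq:data}, $g$ is positive on a set of positive measure. So there is $0\le H\in C_0^\infty(\R)$ with $\int gH\dd x>0$. Choose $0\le\zeta\in C_0^\infty((0,1))$ with $\zeta=1$ on $[1/4,1/2]$, and set
\[
M:=\iint|u|^p\zeta(t/T)^{2p'}\dd x\dd t .
\]

First take $\psi=\chi(t/T)\big(H(x+t)+H(x-t)\big)$, where $\chi\ge0$ is smooth, equals $1$ on $(-\infty,1/4]$ and vanishes on $[1/2,\infty)$. Then $\partial_t\psi(0)=0$. Moreover $P^*\psi=O(T^{-1})$ is supported in a subset of $\{T/4\le t\le T/2\}$ of measure $O(T)$. H\"older's inequality in \eqref{eq:test} gives $\e\lesssim(M/T)^{1/p}$.

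Next take $\psi=\zeta(t/T)^{2p'}$. Since $|P^*\psi|\lesssim T^{-2}\psi^{1/p}$, we get $M\lesssim T^{-2+2/p'}M^{1/p}$, that is, $M\lesssim T^{-2/(p-1)}$. Together these bounds give
\[
T\lesssim\e^{-\frac{p(p-1)}{p+1}} .
\]
This is (i), as $h_S(1,p)=-2(p+1)$. It implies (iii), because $h_F(1,p)=p-3$ and $\frac p{p+1}\le\frac1{3-p}$ for $p<3$. It also implies (iv), and case (ii) does not occur. The proof of Theorem \ref{th:M} is complete.\qed

\section{An improvement where the two estimates meet}\label{se:4}

The bounds (i) and (iii) agree when $ap=1$. It was suggested in \cite[Remark 1.2]{DKS} that a different estimate should hold at this exponent. The suggestion was motivated by the case $n=p=2$, $A=B=0$, in which the lifespan contains a logarithm \cite{Lindblad}. Lemma \ref{le:main} confirms it.

\begin{thm}\label{th:log}
Under the assumptions of Theorem \ref{th:M}, let $\frac{n-1+2\rho-A}{2}\,p=1$ and $\kappa=h_F(n-1+\rho,p)<0$. Then, for $0<\e\le1/2$,
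\[
T_\e\lesssim\e^{\frac{p-1}{\kappa}}\,|\ln\e|^{\frac{p-1}{p\kappa}} .
\]
\end{thm}

\begin{proof}
The case $n=1$, $A=B=0$ cannot occur, since there $a=1$. We have $\sigma=0$, $\delta=-\kappa$ and $e=E\ge\e$. So the integral term in \eqref{eq:main} gives
\[
\e^p\ln(\tau/\lambda_0)\lesssim\tau^{\kappa+1}E'(\tau).
\]
Let $\lambda_0^4<T<T_\e$, so that $T/(4\lambda_0)\ge T^{1/4}$. Arguing as for \eqref{eq:sub}, we obtain
\[
\e^pT^{-\kappa}\ln T\lesssim E(T/2)\lesssim T^{\frac{\kappa}{p-1}},
\qquad\text{hence}\quad T^{-\kappa p'}\ln T\lesssim\e^{-p}.
\]
If $T\le\e^{(p-1)/(2\kappa)}$, then $T$ already satisfies the stated bound. Otherwise $\ln T\gtrsim|\ln\e|$, and the bound follows from the last inequality.
\end{proof}

For example, the theorem applies to $n=3$, $B=0$, $3/2<p<2$ and $A=2-2/p$. We do not claim that the power of the logarithm is optimal.

\end{document}
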